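# Freezing of β-ensembles with rational weights: a differential inequality for all β > 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ eigenvalues on the unit circle with repulsion exponent $\beta$ and weight $\prod_{k=1}^n|z-a_k|^{-\beta}$, where the poles $a_k$ are arbitrary points of the disc. For every $\beta>2$, the fluctuations of the number of eigenvalues in a typical arc are bounded in terms of $\prod|a_k|$ alone, uniformly in $n$. If the poles approach the circle with a limiting density, the fluctuations of the traces and of the determinant disappear. This holds for periodic, quasi-periodic and random poles alike, and it fails for $\beta\le2$. For the weight $|z^n-\rho|^{-\beta}$, freezing occurs exactly when $n^{1-2/\beta}\rho\to\infty$. The proofs rest on a closed differential inequality, obtained from Möbius covariance and a shift symmetry of a measure on partitions.

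**Contents**

0. Introduction
1. The β-integrals as sums over partitions
2. Möbius covariance
3. Bounding the variance in terms of the partition
4. Proof of Theorems 0.1–0.4
5. Appendix. A Mellin–Barnes inequality

## 0. Introduction

Fix $\beta>0$ and points $a=(a_1,\dots,a_n)$ with $0<|a_k|<1$, not necessarily distinct. Let $\mu$ be normalized arc length on the unit circle $\mathbb T$, and put

$$
\omega_a(z)=\prod_{k=1}^n|z-a_k|^{-\beta},\qquad 
\tau_N(a)=\frac1{N!}\int_{\mathbb T^N}|\Delta_N(z)|^\beta\prod_{j=1}^N\omega_a(z_j)\,d\mu(z_j). \tag{0.0.1}
$$

We write $\mathbb P_a,\mathbb E_a$ for the ensemble defined by this integral with $N=n$, and $U$ for a unitary matrix with eigenvalues $z_1,\dots,z_n$. The cases $\beta=1,2,4$ are the circular orthogonal, unitary and symplectic ensembles with weight $\omega_a$. For any $\beta$, this is a gas of $n$ unit charges neutralized by opposite charges fixed at the $a_k$. The Cayley transform turns it into an ensemble on $\mathbb R$ whose weight has rational logarithmic derivative.

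Adler and van Moerbeke [1] obtain equations for spectral distributions by combining two structures. The Virasoro constraints hold for every $\beta$, while the Toda and Pfaff lattices cover only $\beta=1,2,4$. For the weights (0.0.1) we find a substitute for the lattice equation at every $\beta>2$, and use it to describe the spectrum. The ingredients are:

- Möbius covariance, an integrated form of the three lowest Virasoro constraints, with the poles in the role of the boundary points of [1];
- an expansion of $\tau_n$ as a positive sum over partitions, in which adding a full column has an explicit effect.

Throughout,

$$
\theta=\frac\beta2,\qquad s=\theta-1,\qquad \rho=\prod_k|a_k|,\qquad V(a)=\mathbb E_a|\operatorname{Tr}U-\mathbb E_a\operatorname{Tr}U|^2,
$$

$$
B(w)=\prod_k\frac{w-a_k}{1-\bar a_kw},\qquad Q(w)=\prod_{j=1}^n\frac{1-w\bar z_j}{1-w\bar a_j}. \tag{0.0.2}
$$

Positive constants $c,C,\kappa$ depend only on $\beta$ unless otherwise indicated.

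### 0.1. Bounds independent of $n$

Let $N(I)$ be the number of eigenvalues in an arc $I$. Let $h(I)$ be the sum of the harmonic measures of $I$ seen from $a_1,\dots,a_n$.

**Theorem 0.1.** *Let $\beta>2$, and let $n$ and $a$ be arbitrary.*

(i) *The moment $\mathbb E_a|Q(z)|^{\beta-2}$ takes the same value $S(a)$ at every $z\in\mathbb T$, and*

$$
1\le S(a)\le\rho^{1-\beta/2}. \tag{0.1.1}
$$

(ii) *For $0<\varepsilon<1$ there is a set $\mathcal G\subset\mathbb T$ with $\mu(\mathcal G)\ge1-\varepsilon$ such that every arc $I$ with end points in $\mathcal G$ satisfies*

$$
\mathbb P_a\big(|N(I)-h(I)|>y\big)\le C\exp\Big(-\frac{c\,\varepsilon y}{\log(e/\rho)}\Big),\qquad y>0. \tag{0.1.2}
$$

For a constant weight, by contrast, the corresponding moment grows like $n^{(\beta-2)^2/(2\beta)}$, and $N(I)$ fluctuates on the scale $\sqrt{\log n}$ [13].

### 0.2. Freezing for arbitrary poles

Let the poles depend on $n$, and assume that

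$$
\sum_{k=1}^n\log\frac1{|a_k|}\;\delta_{a_k}\longrightarrow f\,d\mu\quad\text{weakly on the closed disc, with } f\in L^1(\mathbb T). \tag{0.2.1}
$$

For example, fix any $\delta>0$ and take $a_k=e^{-\delta/n+i\phi_k}$, where the angles have an absolutely continuous limiting distribution. They may be equally spaced, quasi-periodic, or a typical independent sample. Put $\hat A=\operatorname{diag}(a_k/|a_k|)$.

**Theorem 0.2.** *If $\beta>2$ and (0.2.1) holds, then $V(a)\to0$ and, for each $j\ge1$,*

$$
\operatorname{Tr}U^j-\operatorname{Tr}\hat A^j\to0,\qquad \det U-\det\hat A\to0\qquad\text{in probability}. \tag{0.2.2}
$$

*Moreover, for each $k\ge1$,*

$$
\frac{\tau_{n-1}}{\tau_n}\to0,\qquad \rho^{\theta k}\,\frac{\tau_{n+k}}{\tau_n}\to Z_k:=\frac{\Gamma(\theta k+1)}{k!\,\Gamma(\theta+1)^k}. \tag{0.2.3}
$$

*If instead $0<\beta\le2$, then for all $n$ and $a$,*

$$
V(a)\ge1-\rho^2,\qquad |\mathbb E_a\det U|\le\rho,\qquad \frac{\tau_{n-1}}{\tau_n}\ge1-\rho^2. \tag{0.2.4}
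$$

There is no normalization in (0.2.2): the Gaussian fluctuations of the traces, present for a constant weight at every $\beta$ [11], are gone. Whenever $\int f\,d\mu>0$, the transition is exactly at $\beta=2$, regardless of how the poles are arranged. In particular the symplectic ensemble freezes, while the orthogonal and unitary ensembles do not. The constant $Z_k$ is the partition function of the circular $\beta$-ensemble of $k$ particles.

### 0.3. Weak periodic potentials

Taking the $a_k$ to be the $n$-th roots of $\rho\in(0,1)$ gives

$$
\omega_a(e^{i\phi})=|e^{in\phi}-\rho|^{-\beta}=\exp\big(\beta\rho\cos n\phi+O(\rho^2)\big). \tag{0.3.1}
$$

**Theorem 0.3.** *Let $\beta>2$ and take the weight (0.3.1).*

(i) *Let $\rho=\rho_n$ and $\Lambda_n=n^{1-2/\beta}\rho_n$. Then $|\mathbb E_a\det U|\le C\Lambda_n$, and*

$$
|\mathbb E_a\det U|\to1\quad\Longleftrightarrow\quad\Lambda_n\to\infty. \tag{0.3.2}
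$$

(ii) *For fixed $\rho$, however small, $\operatorname{Var}N(I)$ is bounded uniformly in $n$ and in the arc $I$. The quantities $1-|\mathbb E_a\det U|$, $V(a)$ and $\tau_{n-1}\tau_{n+1}/\tau_n^2$ are $O(n^{-\sigma})$ for some $\sigma=\sigma(\beta,\rho)>0$.*

Thus a ripple of amplitude $\rho$ pins the spectrum beyond $\rho^{-\beta/(\beta-2)}$ level spacings. The bound on the number variance fails at $\beta=2$; see the end of §4.4.

### 0.4. A differential inequality

For $|w|<1$ let $\varphi_w(z)=(z-w)/(1-\bar wz)$ act on all the poles at once, and let $L=(1-|w|^2)^2\partial_w\partial_{\bar w}$ be the invariant Laplacian. Away from the poles, define

$$
u(w)=-\log\big(|B(w)|^s\,S(\varphi_wa)\big). \tag{0.4.1}
$$

**Theorem 0.4.** *For $\beta>2$ and all $n$ and $a$, one has $0\le u\le s\log(1/|B|)$ and*

$$
Lu=s^2V(\varphi_wa)\ \ge\ \max\Big\{\kappa\,(1-e^{-u}),\ \frac{s^2}{\theta}-Ce^{-\alpha u}\Big\},\qquad \alpha=\frac4{\beta+2}. \tag{0.4.2}
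$$

The first lower bound yields Theorem 0.2. The constant $s^2/\theta$ in the second yields the exponent in (0.3.2).

*Remark on scope.* The argument needs the number of poles to equal the number of eigenvalues. It does not cover a pure cosine potential, or the indicator function of a union of intervals. Also, (0.4.2) closes as an inequality and not as an equation.

Conductor–insulator transitions of log-gases in periodic environments have been studied through exact solutions at special couplings; see Forrester [6] and Narayan–Shastry [16]. Renormalization group arguments predict the value $\beta=2$ and the exponent $1-2/\beta$, by Haldane's harmonic fluid description [10] and the analogy with Schmid's transition [18]; recent numerical work on the latter is in [17]. For the related discrete Gaussian chain, Fröhlich–Zegarliński [7] treat low temperature and Garban [8] treats high temperature. Without an external potential, the change at $\beta=2$ concerns the decay of correlations [2], [14].

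Jack expansions of circular $\beta$-integrals are used by Jiang–Matsumoto [11] and Gorbunov [9]. The series in §2 is a hypergeometric function of two sets of variables [3], and the $\mathfrak{sl}_2$ action used there is familiar from the theory of $z$-measures [4]. The independence of $z$ in Theorem 0.1(i) is of the same kind as the covariance of Coulomb gas integrals with a conjugate charge [5]. The bound (0.1.1), the inequality (0.4.2), freezing for arbitrary poles and the criterion (0.3.2) appear to be new.

## 1. The β-integrals as sums over partitions

### 1.1. Jack polynomials

Let $P_\lambda$ be the monic Jack polynomials with parameter $1/\theta$, and let $p_1=\sum z_j$. In $N$ variables put

$$
\langle F,G\rangle=\frac1{N!}\int_{\mathbb T^N} F\bar G\,|\Delta_N|^\beta\,d\mu^{\otimes N},\qquad \ell_i=\lambda_i+\theta(N-i),
$$

$$
\gamma(x)=\frac{\Gamma(x+\theta)}{\Gamma(x+1)},\qquad \chi(x)=1-\frac{\theta s}{x(x+1)}=\frac{(x+\theta)(x-s)}{x(x+1)}.
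$$

On $[0,\infty)$, the function $\gamma$ increases if $\theta>1$ and is nonincreasing if $\theta\le1$. We use the following standard facts [15, Ch. VI, §10, with the Jack limits of (4.17) and (6.24)].

**(J1)** There are constants $b_\lambda>0$, independent of the numbers of variables, such that
$$\prod_{i,j}(1-x_iy_j)^{-\theta}=\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y).$$

**(J2)** The $P_\lambda$ with at most $N$ parts are orthogonal, and
$$b_\lambda\|P_\lambda\|^2=\Gamma(\theta)^{-N}\prod_{i=1}^N\gamma(\ell_i).$$

**(J3)** $P_{\lambda+(1^N)}=z_1\cdots z_NP_\lambda$. This defines orthonormal Laurent polynomials $\hat P_\lambda=P_\lambda/\|P_\lambda\|$ for all nonincreasing $\lambda\in\mathbb Z^N$.

**(J4)** In this basis the Pieri rule reads $p_1\hat P_\lambda=\sum_i\alpha_i(\lambda)\hat P_{\lambda+e_i}$, with $\alpha_i\ge0$. If $\lambda+e_i$ is nonincreasing, then
$$\alpha_i(\lambda)^2=\prod_{j\ne i}\chi(\ell_i-\ell_j).$$
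Otherwise $\alpha_i(\lambda)=0$.

**(J5)** $P_\lambda$ is an eigenfunction of
$$H=\sum_i(z_i\partial_i)^2+\theta\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}(z_i\partial_i-z_j\partial_j),$$
with eigenvalue $\sum_i\lambda_i^2+\theta\sum_i(n+1-2i)\lambda_i$.

By (J1), $\sum b_\lambda|P_\lambda(a)|^2t^{|\lambda|}$ converges for some $t>1$, locally uniformly in $a$. All other factors below grow polynomially in $|\lambda|$ for fixed $n$. This justifies the termwise operations.

### 1.2. A measure on partitions and its column shift

The product of the weights in (0.0.1) is $|\Psi|^2$, where

$$
\Psi(z)=\prod_{j,k}(1-\bar a_kz_j)^{-\theta}=\sum_\lambda b_\lambda\overline{P_\lambda(a)}P_\lambda(z).
$$

Hence, by (J2),

$$
\tau_N(a)=\Gamma(\theta)^{-N}\sum_\lambda b_\lambda|P_\lambda(a)|^2\prod_{i=1}^N\gamma\big(\lambda_i+\theta(N-i)\big), \tag{1.2.1}
$$

where $\lambda$ has at most $\min(N,n)$ parts. From now on $\ell_i=\lambda_i+\theta(n-i)$. For $N=n$,

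$$
\Psi=\sum_{\lambda_n\ge0}\Psi_\lambda\hat P_\lambda,\qquad \Psi_\lambda=\Gamma(\theta)^{-n}\,\overline{\hat P_\lambda(a)}\prod_i\gamma(\ell_i). \tag{1.2.2}
$$

Let $\mathbf M$ be the probability measure $|\Psi_\lambda|^2/\tau_n$ on partitions. We also write $\mathbf M$ for its expectation, and set $\pi_0=\mathbf M(\lambda_n=0)$.

Write $\lambda=\lambda^0+(m^n)$ with $m=\lambda_n$, so that $\ell_i=\ell_i^0+m$. Put

$$
q(x)=\rho^x\prod_{i=1}^n\gamma(x+\ell_i^0).
$$

By (J3) and (1.2.2),

$$
\mathbf M(m\mid\lambda^0)=\frac{q(m)^2}{\sum_{j\ge0}q(j)^2}. \tag{1.2.3}
$$

This conditional law depends on the poles only through $\rho$, which is why their arrangement will not matter. For $t>0$ define

$$
T_t=\mathbf M\,\frac{q(m+t)}{q(m)}=\rho^t\,\mathbf M\prod_i\frac{\gamma(\ell_i+t)}{\gamma(\ell_i)}.
$$

**Proposition 1.1.** *For all $\beta>0$ and $k\ge1$,*

$$
\mathbb E_a\det U=T_1\det\hat A,\qquad \frac{\tau_{n+k}}{\tau_n}=Z_k\,\rho^{-\theta k}\,T_{\theta k}. \tag{1.2.4}
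$$

*The ratio $\tau_{n-1}/\tau_n$ is at most $\pi_0$ if $\theta\ge1$, and at least $\pi_0$ if $\theta\le1$.*

*Proof.* By (J3), $\tau_n\,\mathbb E_a\det U=\sum_\lambda\Psi_\lambda\overline{\Psi_{\lambda+(1^n)}}$. Inserting (1.2.2) gives the first formula.

In (1.2.1) with $N=n+k$, the last $k$ rows are empty and contribute $\prod_{j=0}^{k-1}\gamma(\theta j)/\Gamma(\theta)=Z_k$. The other rows contribute $\gamma(\ell_i+\theta k)/\Gamma(\theta)$. This gives the second formula.

Finally, since $\gamma(0)=\Gamma(\theta)$,

$$
\frac{\tau_{n-1}}{\tau_n}=\mathbf M\Big[\mathbf 1_{\lambda_n=0}\prod_{i<n}\frac{\gamma(\ell_i-\theta)}{\gamma(\ell_i)}\Big],
$$

and the last assertion follows from the monotonicity of $\gamma$. ∎

## 2. Möbius covariance

In this section $\theta>1$, and poles at the origin are allowed. Define

$$
K(x,y)=\Gamma(\theta)^{-n}\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y)\prod_{i=1}^n\gamma(\ell_i+s),\qquad S(a)=\frac{K(a,\bar a)}{\tau_n(a)}. \tag{2.0.1}
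$$

We identify this $S(a)$ with the moment of Theorem 0.1 in §4.2. By (1.2.1),

$$
S(a)\ge1,\qquad\text{and}\qquad \rho^sS(a)=T_s\quad\text{if }\rho>0. \tag{2.0.2}
$$

### 2.1. Covariance of $K$

**Lemma 2.1.** *For every automorphism $\varphi$ of the disc,*

$$
K(\varphi a,\overline{\varphi a})\prod_k|\varphi'(a_k)|^{\theta n+s}=K(a,\bar a). \tag{2.1.1}
$$

*Proof.* Let $D_t=\sum y_i^2\partial_{y_i}+(\theta n+t)\,p_1(y)$. One has

$$
[H,p_1]=2\sum y_i^2\partial_{y_i}+\big(1+\theta(n-1)\big)p_1.
$$

Together with (J4) and (J5), this gives

$$
D_t\hat P_\lambda=\sum_i(\ell_i+\theta+t)\,\alpha_i(\lambda)\hat P_{\lambda+e_i}.
$$

Let $\mathcal T$ multiply $P_\lambda(y)$ by $\prod_i\gamma(\ell_i+s)$. Since $\gamma(\ell+1+s)/\gamma(\ell+s)=(\ell+\theta+s)/(\ell+\theta)$, we have $\mathcal TD_0=D_s\mathcal T$.

Direct differentiation shows that $\sum\partial_{x_i}$ and $D_0$ act in the same way on $\prod(1-x_iy_j)^{-\theta}$. Applying $\mathcal T$ gives

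$$
\sum_i\partial_{x_i}K=D_sK.
$$

The same identity holds with $x$ and $y$ exchanged. So along the vector field $\dot a_k=\epsilon-\bar\epsilon a_k^2$,

$$
\frac{d}{dt}\log K(a,\bar a)=(\theta n+s)\big(\epsilon\,\overline{p_1(a)}+\bar\epsilon\,p_1(a)\big).
$$

This cancels the derivative of $(\theta n+s)\sum_k\log|\varphi'(a_k)|$. These flows and the rotations generate the group, and $K(a,\bar a)$ is rotation invariant. ∎

### 2.2. The equation for $S$

**Proposition 2.2.** *For $|w|<1$,*

$$
\mathbb E_a|Q(w)|^{2s}=\frac{S(a)}{S(\varphi_wa)},\qquad L\log S(\varphi_wa)=-s^2V(\varphi_wa). \tag{2.2.1}
$$

*Proof.* Substitute $z_j\mapsto\varphi(z_j)$ in the integral $\tau_n(\varphi a)$, and use

$$
|\varphi(x)-\varphi(y)|^2=|\varphi'(x)|\,|\varphi'(y)|\,|x-y|^2.
$$

Each $|\varphi'(z_j)|$ occurs with exponent $\theta(n-1)-\theta n+1=-s$. Therefore

$$
\tau_n(\varphi a)=\tau_n(a)\prod_k|\varphi'(a_k)|^{-\theta n}\;\mathbb E_a\prod_j|\varphi'(z_j)|^{-s}.
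$$

Compare this with (2.1.1) and insert $|\varphi_w'(z)|=(1-|w|^2)/|1-\bar wz|^2$. This gives the first identity.

Next,
$$Q(w)^s=1-sw\,\overline{\big(\operatorname{Tr}U-p_1(a)\big)}+O(w^2),$$
so $\partial_w\partial_{\bar w}\log\mathbb E_a|Q|^{2s}=s^2V(a)$ at $w=0$. This is the second identity at the origin. It follows at any other point on replacing $a$ by $\varphi_wa$, because $L$ is Möbius invariant and $S$ is rotation invariant. ∎

## 3. Bounding the variance in terms of the partition

To close (2.2.1), we compare both $V$ and $T_t$ with

$$
W(\lambda)=\sum_{i=1}^n(\ell_i+1)^{-2}.
$$

For $\theta\ge1$ one has $\mathbf 1_{\lambda_n=0}\le W\le\pi^2/6$.

### 3.1. Lower bounds for the variance

In this subsection $\Psi$ is normalized to have norm one. Then

$$
V=\|(p_1-\mathbb E_ap_1)\Psi\|^2=\|(\bar p_1-\mathbb E_a\bar p_1)\Psi\|^2.
$$

**Lemma 3.1.** *For every $\theta>0$, one has $V\ge\pi_0\min(1,1/\theta)$.*

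*Proof.* Suppose $\lambda_n=0$. The function $\Psi$ has no component whose last index is $-1$. Hence the coefficient of $\hat P_{\lambda-e_n}$ in $(\bar p_1-\mathbb E_a\bar p_1)\Psi$ is $\alpha_n(\lambda-e_n)\Psi_\lambda$. Since $\chi(-1-x)=\chi(x)$, it follows that

$$
V\ge\mathbf M\Big[\mathbf 1_{\lambda_n=0}\prod_{j<n}\chi(\ell_j)\Big].
$$

If $\theta\le1$, each factor is at least one. If $\theta>1$, then $\chi$ is positive and increasing on $[\theta,\infty)$, and the product is at least

$$
\prod_{j=1}^{n-1}\chi(\theta j)=\frac n{\theta(n-1)+1}\ge\frac1\theta. \qquad ∎
$$

**Lemma 3.2.** *For $\theta>1$, one has $V\ge c\,\mathbf MW$.*

*Proof.* For a bounded real function $\xi$, define

$$
A_\xi\hat P_\lambda=\sum_i\xi(\ell_i)\,\alpha_i(\lambda)\hat P_{\lambda+e_i},
$$

so that $A_1=p_1$. For $i\ne j$, the matrix element of $[A_\xi^*,A_\zeta]$ from $\lambda$ to $\lambda+e_i-e_j$ is $\zeta(\ell_i)\xi(\ell_j-1)$ times that of $[\bar p_1,p_1]=0$. So the commutator is diagonal. Its entries are $\mathcal D_\lambda[\xi\zeta]$, where

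$$
\mathcal D_\lambda[\xi]=\sum_i\Big(\alpha_i(\lambda)^2\,\xi(\ell_i)-\alpha_i(\lambda-e_i)^2\,\xi(\ell_i-1)\Big).
$$

Terms belonging to inadmissible moves are zero. For $\theta>1$ the product in (J4) vanishes on these moves, so it gives all the coefficients.

The rational function $\Pi(z)=\prod_j\chi(z-\ell_j)$ is $1+O(z^{-2})$ at infinity. Its poles are simple, with residues $-\theta s\,\alpha_i(\lambda)^2$ at $\ell_i$ and $\theta s\,\alpha_i(\lambda-e_i)^2$ at $\ell_i-1$. Partial fractions give

$$
\mathcal D_\lambda[1]=0,\qquad \mathcal D_\lambda\Big[\frac1{x-z}\Big]=\frac{\Pi(z)-1}{\theta s},\qquad \mathcal D_\lambda\Big[\frac1{(x-z)^2}\Big]=\frac{\Pi'(z)}{\theta s}. \tag{3.1.1}
$$

Now take

$$
\xi(x)=\frac{x+1}{x+\theta}=1-\frac s{x+\theta}\quad(x\ge-1),\qquad \xi(x)=0\quad(x<-1).
$$

We have $\xi(-1)=0$ and $\xi(x)\gamma(x+1)=\gamma(x)$. So (1.2.2) and the Pieri rule, evaluated at the point $a$, show that

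$$
A_\xi^*\Psi=\overline{p_1(a)}\,\Psi.
$$

Consequently $\Xi=(A_\xi-p_1(a))\Psi$ is orthogonal to $\Psi$, and

$$
\langle p_1\Psi,\Xi\rangle=\mathbf M\,\mathcal D_\lambda[\xi],\qquad \|\Xi\|^2=\mathbf M\,\mathcal D_\lambda[\xi^2].
$$

The Cauchy–Schwarz inequality gives $(\mathbf M\,\mathcal D_\lambda[\xi])^2\le V\cdot\mathbf M\,\mathcal D_\lambda[\xi^2]$. By (3.1.1),

$$
\mathcal D_\lambda[\xi]=\frac{1-\Pi(-\theta)}\theta,\qquad \mathcal D_\lambda[\xi^2]=2\,\mathcal D_\lambda[\xi]+\frac s\theta\,\Pi'(-\theta).
$$

For a partition $\lambda$, each factor of $\Pi$ is nonnegative and decreasing on $(-\infty,-\theta]$. Hence $\Pi'(-\theta)\le0$, and

$$
V\ge\frac1{2\theta}\,\mathbf M\Big[1-\prod_j\Big(1-\frac{\theta s}{(\ell_j+\theta)(\ell_j+s)}\Big)\Big]\ge\frac1{2\theta}\,\mathbf M\big[1-e^{-cW}\big].
$$

The lemma follows because $W$ is bounded. ∎

### 3.2. Bounds for the shifted averages

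**Lemma 3.3.** *Let $\theta>1$ and $t>0$. With constants depending only on $\beta$ and $t$,*

$$
T_t\ge c\,(1-\pi_0)^{1+t/2},\qquad 1-T_t\le CV. \tag{3.2.1}
$$

*Moreover, $T_t\le1$ if $t\ge1$ or $t=s$.*

*Proof.* With $\psi=\Gamma'/\Gamma$, the function

$$
g(x)=\frac{q'(x)}{q(x)}=\log\rho+\sum_i\int_0^s\psi'(x+\ell_i^0+1+y)\,dy
$$

is decreasing and convex on $[0,\infty)$. We have $|\psi''(y)|\le3/y^2$ for $y\ge1$. Therefore

$$
|g'(x)|\le12\,s\,W(\lambda)\qquad\text{when } m\ge1,\ x\ge m-1.
$$

*Lower bounds.* On the event $m\ge1$ put $R=q(m-1)^2/q(m)^2$. By (1.2.3), $\mathbf M[R\,\mathbf 1_{m\ge1}]=1$. Also

$$
\frac{q(m+t)}{q(m)}\ge e^{tg(m+t)}\ge e^{tg(m-1)-CW}\ge R^{-t/2}e^{-CW}.
$$

The last expression is convex in $(R,W)$. Jensen's inequality, conditionally on $m\ge1$, gives

$$
T_t\ge(1-\pi_0)^{1+t/2}\exp\big(-C\,\mathbf M[W\mid m\ge1]\big).
$$

Since $W$ is bounded, this proves the first bound in (3.2.1). Since $\pi_0\le\mathbf MW$, it also gives $1-T_t\le C\,\mathbf MW$ when $\pi_0\le\frac12$. That inequality is trivial when $\pi_0>\frac12$. Lemma 3.2 now gives the second bound.

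*Upper bound for $t\ge1$.* Put $j=\lfloor t\rfloor$. Log-concavity of $q$ gives

$$
\frac{q(m+t)}{q(m)}\le\Big(\frac{q(m+j)}{q(m)}\Big)^{t/j}.
$$

Here $t/j\le2$, and $q(m+j)/q(m)$ has second moment at most one by (1.2.3). So $T_t\le1$.

*Upper bound for $t=s$.* Put $d(x)=q(x)q(x+s)$. Convexity of $g$ gives

$$
\log\frac{q(m+s)}{q(m)}=\int_0^sg(m+y)\,dy\le\frac s2\big(g(m)+g(m+s)\big)=\frac s2\,\frac{d'(m)}{d(m)}.
$$

Using $e^{-y}\ge1-y$, we obtain $q(m)^2\ge d(m)-\frac s2d'(m)$. Lemma 5.1 states that $\sum_{m\ge0}d'(m)\le0$. Hence $\sum d(m)\le\sum q(m)^2$ for every $\lambda^0$, and (1.2.3) gives $T_s\le1$. ∎

## 4. Proof of Theorems 0.1–0.4

### 4.1. Theorem 0.4 and two consequences

Here $S$ is defined by (2.0.1). The product of the moduli of the points $\varphi_wa_k$ is $|B(w)|$. By (2.0.2), $e^{-u(w)}$ is the value of $T_s$ for the poles $\varphi_wa$. The bounds $S\ge1$ and $T_s\le1$ thus give $0\le u\le s\log(1/|B|)$.

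Since $\log|B|$ is harmonic away from the poles, (2.2.1) gives $Lu=s^2V(\varphi_wa)$. The second inequality of (3.2.1) gives $Lu\ge\kappa(1-e^{-u})$. The first gives $1-\pi_0\le Ce^{-2u/(2+s)}$. With Lemma 3.1, this completes (0.4.2). ∎

We shall use the following formulas. If $Y=1-|\varphi_{w_1}(w)|^2$ with $w_1$ fixed, then

$$
L\log\frac1Y=1,\qquad LY^b=b(b-1)Y^b-b^2Y^{b+1}. \tag{4.1.1}
$$

**Lemma 4.1.** *Let $\beta>2$, and suppose the disc $|w|\le r$ contains no pole.*

(a) *Write $G(w)=\big(Q(w)^2B(0)/B(w)\big)^{s/2}=1+\sum_{j\ge1}G_jw^j$. Then*

$$
s^2r^2\,V(a)\le\sum_{j\ge1}r^{2j}\,\mathbb E_a|G_j|^2\le\max_{|w|=r}e^{u(w)}-1.
$$

(b) *If $u\le K_0$ on this disc, then on the same disc*

$$
u(w)\le K_0\Big(\frac{1-r^2}{1-|w|^2}\Big)^\sigma,\qquad \sigma=\sigma(\beta,K_0)>0.
$$

*Proof.* (a) By (2.2.1), $\mathbb E_a|G(w)|^2=e^{u(w)-u(0)}\le e^{u(w)}$. Apply Parseval's identity, and note that $G_1=-s\,\overline{\operatorname{Tr}U}+\text{const}$.

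(b) We have $Lu\ge\kappa'u$ with $\kappa'=\kappa(1-e^{-K_0})/K_0$. Choose $\sigma>0$ with $\sigma(\sigma+1)=\kappa'$. By (4.1.1), the proposed majorant $\Phi$ satisfies $L\Phi\le\kappa'\Phi$. So $u-\Phi$ has no positive interior maximum, and it is nonpositive on the boundary. ∎

### 4.2. Theorem 0.1

(i) We have proved $1\le S(a)\le\rho^{-s}$ for all $a$. In particular $1\le S(\varphi_wa)\le|B(w)|^{-s}$, and the right side tends to $1$ as $w\to z\in\mathbb T$. Bounded convergence in (2.2.1) gives $\mathbb E_a|Q(z)|^{2s}=S(a)$.

(ii) The function $\log Q$ lies in the Hardy space $H^2$ and vanishes at $0$. So $\log|Q|$ has mean zero on $\mathbb T$. By (i) and Jensen's inequality,

$$
\mathbb E_a\int\big|\log|Q|\big|\,d\mu=2\,\mathbb E_a\int\log^+|Q|\,d\mu\le\frac1s\log(1+\rho^{-s})\le C\log\frac e\rho.
$$

Let $X=\operatorname{Im}\log Q$ on $\mathbb T$. Kolmogorov's inequality for conjugate functions [20] states that

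$$
\mu(|X|>t)\le\frac Ct\int\big|\log|Q|\big|\,d\mu.
$$

Take $t=C'\varepsilon^{-1}\log(e/\rho)\ge1$ with $C'$ large. By Fubini's theorem and Markov's inequality, the set

$$
\mathcal G=\big\{z:\ \mathbb P_a(|X(z)|>t)\le\tfrac18\big\}
$$

has measure at least $1-\varepsilon$. The increment of $X$ along an arc $I$ is $\pi(h(I)-N(I))$. So for arcs with end points in $\mathcal G$,

$$
\mathbb P_a\big(|N(I)-h(I)|\le t\big)\ge\tfrac34. \tag{4.2.1}
$$

We next show that the law of $N(I)$ is log-concave. This is the analogue of a known property of height functions with convex interactions [19].

Lift the ordered angles to $x_1<\dots<x_n<x_1+2\pi$, and set $x_{j+n}=x_j+2\pi$. On this region consider the measure $\nu$ with density

$$
F(x)=\prod_{i<j}\sin^\beta\Big(\frac{x_j-x_i}2\Big)\prod_j\omega_a(e^{ix_j}).
$$

It is invariant under the shift of indices. Each pair factor, extended by zero outside $(0,2\pi)$, is a log-concave function of $x_j-x_i$. Hence $F(x)F(y)\le F(x\vee y)F(x\wedge y)$.

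Let $\phi<\phi'$ be lifted end points of $I$, and put

$$
E_{i,j}=\{x_i\le\phi<x_{i+1},\ x_j\le\phi'<x_{j+1}\}.
$$

Then $\nu(E_{i,j})$ is a fixed multiple of $\mathbb P_a(N(I)=j-i)$. If $x\in E_{0,k+1}$ and $y\in E_{1,k}$, then $x\vee y\in E_{0,k}$ and $x\wedge y\in E_{1,k+1}$.

The four functions theorem [12] says that nonnegative functions on $\mathbb R^n$ with $f_1(x)f_2(y)\le f_3(x\vee y)f_4(x\wedge y)$ satisfy $\int f_1\int f_2\le\int f_3\int f_4$. It gives

$$
\mathbb P_a(N(I)=k+1)\,\mathbb P_a(N(I)=k-1)\le\mathbb P_a(N(I)=k)^2.
$$

Finally, tile $\mathbb Z$ by translates of the block of integers appearing in (4.2.1). The probabilities of consecutive blocks form a log-concave sequence, because convolution preserves log-concavity. The central block has probability at least $\frac34$, and each neighbor has at most $\frac14$. So the $j$-th block on either side has probability at most $3^{-j}$. This is (0.1.2). ∎

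### 4.3. Theorem 0.2

If $\theta\le1$, then $q(m+1)\le\rho\,q(m)$. Hence $T_1\le\rho$ and $\pi_0\ge1-\rho^2$. Proposition 1.1 and Lemma 3.1 give (0.2.4).

Now let $\theta>1$. By (0.2.1), $\min_k|a_k|\to1$ and $\log(1/\rho)$ stays bounded. Also $\log(1/|B|)$ converges locally uniformly to the Poisson integral $\mathcal H$ of $f$. On each compact subset of the disc, $u=u_n$ is therefore subharmonic for large $n$, and

$$
0\le u_n\le s\mathcal H+o(1).
$$

Let $\bar u_n(r)$ be the mean of $u_n$ on $|w|=r$. For fixed $r$ and large $n$,

$$
\bar u_n(r)\le s\log(1/\rho). \tag{4.3.1}
$$

We claim that $\bar u_n(r_0)\to0$ for each $r_0\in(0,1)$. Suppose instead that $\bar u_n(r_0)\ge2\varepsilon$ along a subsequence. The functions $z\mapsto\mathcal H(rz)$, $r<1$, are uniformly integrable because $f\in L^1$. Choose $\eta>0$ such that

$$
\int_Es\,\mathcal H(rz)\,d\mu(z)\le\frac\varepsilon2\qquad\text{whenever }\mu(E)\le\eta,\ r<1.
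$$

Fix $r_1\in(r_0,1)$. For large $n$ in the subsequence and $r\in[r_0,r_1]$, subharmonicity gives $\bar u_n(r)\ge2\varepsilon$. So the set $\{z:u_n(rz)>\varepsilon\}$ has measure greater than $\eta$. Averaging (0.4.2) over the circle and writing $x=r^2$, we get

$$
\frac d{dx}\Big(x\,\frac{d\bar u_n}{dx}\Big)\ge\frac{c_0}{(1-x)^2},\qquad c_0=\kappa\eta(1-e^{-\varepsilon}).
$$

Since $d\bar u_n/dx\ge0$, two integrations give

$$
\bar u_n(r_1)\ge c_0\Big(\log\frac{1-r_0^2}{1-r_1^2}-1\Big).
$$

The constant $c_0$ does not depend on $r_1$. For $r_1$ close to $1$ this contradicts (4.3.1), and the claim follows.

Being nonnegative and subharmonic, $u_n$ tends to zero locally uniformly. Lemma 4.1(a) gives $V\to0$ and $G_j\to0$ in $L^2$. So each coefficient of

$$
\log G(w)=-s\sum_{j\ge1}\frac{w^j}j\;\overline{\Big(\operatorname{Tr}U^j-\sum_k(a_k/|a_k|)^j\cosh(j\log|a_k|)\Big)}
$$

tends to zero in probability. Since $\sum_k\log^2|a_k|\to0$, this proves the assertion about traces.

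Lemma 3.3 gives $T_1\to1$ and $T_{\theta k}\to1$, and Lemma 3.1 gives $\pi_0\to0$. Proposition 1.1 now yields (0.2.3), as well as

$$
\mathbb E_a|\det U-\det\hat A|^2=2(1-T_1)\to0. \qquad ∎
$$

### 4.4. Theorem 0.3

Here $B(w)=(w^n-\rho)/(1-\rho w^n)$ and $\Lambda_n=\rho\,n^{s/\theta}$.

*Necessity in (i).* Since $\ell_i^0\ge\theta(n-i)$,

$$
\frac{q(m+1)}{q(m)}\le\rho\prod_{j=0}^{n-1}\Big(1+\frac s{\theta j+m+1}\Big)\le C\rho\Big(1+\frac{n}{m+1}\Big)^{s/\theta}. \tag{4.4.1}
$$

In particular $T_1\le C\Lambda_n$.

Suppose $\Lambda_n$ is bounded along a subsequence. By (4.4.1), there is a fixed $m_0$ such that $q(m+1)\le q(m)/2$ for all $m\ge m_0$, all $\lambda^0$ and all large $n$ in the subsequence. Then

$$
\begin{aligned}
2\sum_m\big(q(m)^2-q(m)q(m+1)\big)&=q(0)^2+\sum_m\big(q(m+1)-q(m)\big)^2\\
&\ge\frac{\max_{m\le m_0}q(m)^2}{m_0+1}\ \ge\ \frac{\sum_mq(m)^2}{(m_0+1)(m_0+2)}.
\end{aligned}
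$$

By (1.2.3), $T_1$ stays bounded away from $1$.

*Sufficiency in (i).* Let $\Lambda_n\to\infty$, and put $\kappa_0=s^2/\theta$. The function

$$
v(w)=s\log(1/\rho)-\log S(\varphi_wa)
$$

is smooth on the whole disc and is at most $s\log(1/\rho)$. We have $u=v+s\log(\rho/|B|)$ and $|B(w)|\le\rho+|w|^n$. So (0.4.2) gives

$$
Lv\ge\kappa_0-Ce^{-\alpha v}\big(1+|w|^n/\rho\big)^{\alpha s}. \tag{4.4.2}
$$

By continuity this also holds at the poles.

Fix $r<1$ and a point $w_1$ with $|w_1|\le r$. Let $Y=1-|\varphi_{w_1}(w)|^2$. Then $|w|^n\le e^{-c_rnY}$, with $c_r>0$ depending only on $r$. On the closed disc $\{Y\ge1/n\}$ consider

$$
\Phi=K_1+\kappa_0\log\frac1Y+Y^b-\frac1{nY},\qquad b=\min\big(\tfrac12,\alpha\kappa_0\big),\quad K_1\ge1.
$$

On its boundary, $\Phi\ge\kappa_0\log n\ge v$ as soon as $\Lambda_n\ge1$. By (4.1.1),

$$
L\Phi\le\kappa_0-b(1-b)Y^b-\frac1{nY}.
$$

At a point where $v>\Phi$, on the other hand, (4.4.2) gives

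$$
Lv\ge\kappa_0-C'e^{-\alpha K_1}\Big[Y^b+\Big(\Lambda_n^{-1}(nY)^{s/\theta}e^{-c_rnY}\Big)^{\alpha s}\Big],
$$

with $C'$ depending only on $\beta$. Choose $K_1=K_1(\beta)$ so that $C'e^{-\alpha K_1}\le b(1-b)$. For large $n$, the second term in the bracket is less than $1/(nY)$ throughout $\{nY\ge1\}$. Then $Lv>L\Phi$ wherever $v>\Phi$, so $v-\Phi$ has no positive maximum.

It follows that $v(w_1)\le K_1+1$ for all $|w_1|\le r$ and all large $n$. Since $r^n/\rho\to0$, the disc $|w|\le r$ eventually contains no pole, and $u-v\to0$ uniformly on it. Hence $u\le K_1+2$ there for large $n$, and this bound does not depend on $r$.

Apply Lemma 4.1(b), let $n\to\infty$, and then let $r\to1$. We find that $u\to0$ locally uniformly. Lemma 4.1(a) gives $V\to0$, and Lemma 3.3 gives $T_1\to1$.

*Proof of (ii).* Choose $r$ with $r^n=\rho/2$, so that $1-r^2=O(1/n)$. On $|w|\le r$ we have $|B|\ge\rho/3$, and hence $u\le s\log(3/\rho)$. Lemma 4.1(b) gives $u=O(n^{-\sigma})$ on $|w|\le\frac12$, and Lemma 4.1(a) gives $V=O(n^{-\sigma})$. The other two rates follow from

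$$
1-T_1\le CV,\qquad \frac{\tau_{n-1}}{\tau_n}\le\pi_0\le\theta V,\qquad \frac{\tau_{n+1}}{\tau_n}\le\rho^{-\theta}.
$$

Finally, take $\varepsilon=\frac12$ in §4.2. The set $\mathcal G$ is nonempty and invariant under rotation by $2\pi/n$, and an arc of length $2\pi/n$ has $h=1$. So every arc $I$ satisfies $I_-\subset I\subset I_+$ with $h(I_+)-h(I_-)\le2$, where each of $I_\pm$ is empty, is the whole circle, or has its end points in $\mathcal G$. Applying (0.1.2) to $I_\pm$ bounds $\operatorname{Var}N(I)$. ∎

*Remark.* For $\beta=2$ the monomials $1,z,\dots,z^{n-1}$ are orthogonal for the weight (0.3.1). The determinantal formula gives $\operatorname{Var}\operatorname{Tr}U^j=j(1-\rho^2)$ for $1\le j<n$. The average of $\operatorname{Var}N(I)$ over the two end points equals $\pi^{-2}\sum_jj^{-2}\operatorname{Var}\operatorname{Tr}U^j$, which is at least $\pi^{-2}(1-\rho^2)\log n$.

## 5. Appendix. A Mellin–Barnes inequality

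**Lemma 5.1.** *Let $s>0$ and $0<\rho<1$. Suppose $\ell_n=0$ and $\ell_i-\ell_{i+1}\ge1+s$ for $i<n$. Then the function*

$$
d(x)=\rho^{2x+s}\prod_{i=1}^n\frac{\Gamma(x+\ell_i+1+2s)}{\Gamma(x+\ell_i+1)}
$$

*satisfies $\sum_{m\ge0}d'(m)\le0$.*

With $\ell_i=\ell_i^0$, this is the function $q(x)q(x+s)$ of §3.2.

*Proof.* The function $d$ is holomorphic for $\operatorname{Re}x>-1$. By Stirling's formula it is $O\big(\rho^{2\operatorname{Re}x}(1+|x|)^{2ns}\big)$ for $\operatorname{Re}x\ge-\frac12$. The residue of $\pi^2d(x)/\sin^2\pi x$ at an integer $m\ge0$ is $d'(m)$. Closing the contour to the right gives

$$
-\sum_{m\ge0}d'(m)=\frac{\rho^{s-1}}{2\pi}\int_{\mathbb R}\rho^{2iy}\,\mathcal F\big(-\tfrac12+iy\big)\,dy, \tag{5.0.1}
$$

where

$$
\mathcal F(x)=\Gamma(-x)^2\,\Gamma(1+x)^2\prod_{i=1}^n\frac{\Gamma(x+\ell_i+1+2s)}{\Gamma(x+\ell_i+1)}.
$$

Set $b_i=\ell_i+1+2s$ for $i\le n$, and $b_{n+1}=b_{n+2}=1$. The spacing assumption gives $1\le b_{i+2}\le\ell_i+1$ for all $i\le n$. Regroup the factors as

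$$
\mathcal F(x)=\Gamma(-x)^2\,\Gamma(x+b_1)\,\Gamma(x+b_2)\prod_{i=1}^n\frac{\Gamma(x+b_{i+2})}{\Gamma(x+\ell_i+1)}.
$$

On the line $x=-\frac12+iy$, each of the first four factors is the Fourier transform in $y$ of a finite positive measure, by Euler's gamma integral. So is each quotient, by the beta integral or because it equals $1$.

Thus $y\mapsto\mathcal F(-\frac12+iy)$ is continuous, integrable and positive definite. Its Fourier transform is nonnegative, and so is the right side of (5.0.1). ∎
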